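# A short proof of the bosonization of hyperbolic and parabolic Virasoro orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alekseev, Chekeres and Youmans proved that the hyperbolic and parabolic Virasoro coadjoint orbits through constants have global equivariant Darboux charts. We prove their theorem from the definitions in four short steps. The proof treats both types of orbit at once. It uses no Maurer–Cartan form, no coordinate formula for the orbit's symplectic form, no developing map, and no classification of stabilizers. An appendix, not needed for this proof, establishes their conjecture for the elliptic orbits with $0<b_0<c/24$.

## 1. The theorem

Functions are real and smooth, "periodic" means $2\pi$-periodic, and $\int$ without limits is the integral over one period. Fix $c\ne0$ and put $\kappa=c/12$.

**The orbit.** Let $G=\widetilde{\mathrm{Diff}}{}^+(S^1)$ be the group of maps $f:\mathbb R\to\mathbb R$ with $f'>0$ and $f(x+2\pi)=f(x)+2\pi$. Let $T\subset G$ be the subgroup of translations. The coadjoint action is the right action on periodic functions given by
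$$
b^f=f'^2\,(b\circ f)+\kappa S(f),\qquad S(f)=\Big(\frac{f''}{f'}\Big)'-\frac12\Big(\frac{f''}{f'}\Big)^2 .
$$
The orbit $\mathcal O_{b_0}$ of a constant $b_0$ carries the smooth structure of a homogeneous space of $G$.

For a periodic function $\xi$ and a point $p$ of a $G$-space, write $\xi\cdot p=\frac{d}{dt}\big|_{t=0}\,p^{\,\mathrm{id}+t\xi}$. The tangent vectors to the orbit at $b$ are the functions $\xi\cdot b=\xi b'+2\xi'b+\kappa\xi'''$. The Kirillov–Kostant–Souriau (KKS) form is defined by
$$
\varpi_b(\xi\cdot b,\eta\cdot b)=\int(\xi\cdot b)\,\eta=\int\big(b\,(\xi'\eta-\xi\eta')+\kappa\,\xi'''\eta\big). \tag{1}
$$
This is the form written $\frac12\int\delta b^f\wedge\delta f/f'$ in [ACY, §2].

**The model.** For $\alpha\ge0$, let
$$
A_\alpha=\{u:\mathbb R\to\mathbb R\mid u(x+2\pi)=u(x)+2\pi\alpha\}\,/\,\text{constants}.
$$
This is an affine space modelled on the periodic functions modulo constants. For $h\in G$ and periodic $\varphi,\psi$, define
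$$
u^h=u\circ h+\log h',\qquad \omega(\varphi,\psi)=\kappa\int\varphi\psi',\qquad \mu(u)=\kappa\big(u''-\tfrac12u'^2\big). \tag{2}
$$
In wedge notation, $\omega=\frac c{24}\int\delta u\wedge\delta u'$.

**Theorem 1** ([ACY, Theorems 2 and 3]). *Let $\alpha\ge0$ and $b_0=-c\alpha^2/24$. Formulas (2) define an affine Hamiltonian action of $G$ on the symplectic affine space $(A_\alpha,\omega)$, with equivariant moment map $\mu$. The stabilizer of $b_0$ is $T$, and*
$$
q_\alpha:\mathcal O_{b_0}\to A_\alpha,\qquad b_0^f\mapsto\alpha f+\log f',
$$
*is a well-defined $G$-equivariant symplectomorphism. Its inverse is $\mu$.*

For $c>0$, this covers the hyperbolic orbits with $b_0<0$ and the parabolic orbit with $b_0=0$.

To read off the Darboux coordinates, write $u=\alpha x+\sum_{n\ne0}u_ne^{inx}$ and put $z_n=\sqrt{\pi cn/3}\;\bar u_n$ for $n\ge1$, taking $c>0$. The $z_n$ range over all rapidly decreasing complex sequences. Rotation by $\theta$ acts by $z_n\mapsto e^{-in\theta}z_n$, and Parseval's identity gives
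$$
\omega=\frac i2\sum_{n\ge1}dz_n\wedge d\bar z_n,\qquad \int\mu=2\pi b_0-\frac12\sum_{n\ge1}n|z_n|^2 . \tag{3}
$$
The Fourier expansions printed in [ACY, §3.2] differ from (3) by a sign in $\omega$ and a factor $2$ in $\int\mu$. The integral formulas there agree with ours.

## 2. Previous work and what is new

The theorem and the chart are due to Alekseev, Chekeres and Youmans [ACY]. The underlying free-field substitution appears earlier in work on geometric actions [AS, BGS]. Alekseev and Meinrenken [AM, Proposition 8.5] adapt the construction of [ACY] to the trumpet moduli space, where $\alpha$ varies. The simplest complete proof of Theorem 1 previously known to me is the one in [ACY].

That proof starts on the orbit. It expresses the KKS form in terms of $f$, transports it to the developing map $F=e^{\alpha f}/\alpha$, and then transports it to $u=\log F'$. Since $F$ is undefined at $\alpha=0$, the parabolic case has its own proof.

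The new proof starts on the affine space and shows that the quadratic map $\mu$ is a bijection onto the orbit. No two-form has to be transported. The following table compares the two arguments.

| Task | In [ACY] | Here |
|---|---|---|
| Express the KKS form in terms of $f$ | Maurer–Cartan form and variation of the Schwarzian (Appendix A) | Not needed |
| Compare the symplectic forms | Two changes of variables, with a boundary term | One integration by parts, (6) |
| Find the stabilizer of $b_0$ | Quoted from the classification of orbits | One integral, (5) |
| Invert the chart | Two inversions for $\alpha>0$ and a third for $\alpha=0$ | One formula, (4), for all $\alpha$ |

Several ingredients are classical.

- The map $\mu$ is the Miura transformation. Guieu [Gu] interpreted it as a moment map on the space of affine structures on the circle.
- The conclusion of Step 2 amounts to the classification of those structures, usually proved with developing maps [Go]. The argument by formula (4) replaces that proof and its case distinction.
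- Identity (5) is the standard energy bound for these orbits; see [W, BFP].
- Step 4 is the Kostant–Souriau argument for homogeneous Hamiltonian spaces [K, S].

These references are for credit only. The proof below invokes no result from any of them.

## 3. Proof of Theorem 1

By the chain rule, $u\mapsto u^h$ is a right action. It is affine, and its linear part $\varphi\mapsto\varphi\circ h$ preserves $\omega(\varphi,\psi)=\kappa\int\varphi\,d\psi$. The form $\omega$ is constant and skew. It is weakly nondegenerate because $\omega(\varphi',\varphi)=\kappa\int\varphi'^2$.

Let $o\in A_\alpha$ be the class of the function $\alpha x$. Then $T$ fixes $o$, and
$$
\mu(o)=b_0,\qquad o^f=\alpha f+\log f'.
$$

**Step 1: $\mu$ is equivariant.** Put $\sigma=h''/h'$. Then
$$
(u^h)'=h'\,(u'\circ h)+\sigma,\qquad (u^h)''=h'^2\,(u''\circ h)+h''\,(u'\circ h)+\sigma'.
$$
In $\mu(u^h)$ the two terms $h''\,(u'\circ h)$ cancel, leaving
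$$
\mu(u^h)=h'^2\,(\mu(u)\circ h)+\kappa\big(\sigma'-\tfrac12\sigma^2\big)=\mu(u)^h .
$$

**Step 2: $G$ acts transitively on $A_\alpha$.** Given $u$, put $L(x)=\int_x^{x+2\pi}e^{u(t)}\,dt$. The shift $x\mapsto x+2\pi$ multiplies both $e^u$ and $L$ by $e^{2\pi\alpha}$, so $e^u/L$ is positive and periodic. Hence there is an $f\in G$ with
$$
f'=\lambda\,\frac{e^u}{L}, \tag{4}
$$
where the constant $\lambda>0$ is chosen so that $\int f'=2\pi$.

Since $L'=(e^{2\pi\alpha}-1)e^u$, we have $(\log L)'=af'$ for a constant $a$. Integrating over a period gives $a=\alpha$. Therefore, modulo constants,
$$
u=\log L+\log f'=\alpha f+\log f'=o^f .
$$

**Step 3: $\mu$ is a diffeomorphism onto $\mathcal O_{b_0}$.** Since $b_0=-\kappa\alpha^2/2$ and $\int(f'-1)=0$, the definition of $b_0^f$ gives
$$
\int\big(b_0^f-b_0\big)=-\frac\kappa2\int\Big(\alpha^2(f'-1)^2+\Big(\frac{f''}{f'}\Big)^2\Big). \tag{5}
$$
So $b_0^f=b_0$ forces $f''=0$, that is, $f\in T$. With Step 1, this shows
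$$
T\subset\operatorname{Stab}(o)\subset\operatorname{Stab}(b_0)\subset T .
$$
Thus $A_\alpha$ and $\mathcal O_{b_0}$ are the orbits of two points with the same stabilizer. The map $\mu:o^f\mapsto b_0^f$ is therefore a bijection between them, with inverse $q_\alpha$.

The function $f'$, positive and of mean $1$, is a global coordinate on $\mathcal O_{b_0}\cong T\backslash G$. In this coordinate, $q_\alpha$ is given by $u'=\alpha f'+f''/f'$, and its inverse is given by (4). Both formulas are built from differentiation, integration and smooth pointwise operations, so both maps are smooth.

**Step 4: $\mu$ is the moment map, and $\mu^*\varpi=\omega$.** Differentiating (2) gives $\eta\cdot u=\eta'+u'\eta$ and $d\mu_u(\varphi)=\kappa(\varphi''-u'\varphi')$. Integration by parts gives
$$
\int d\mu_u(\varphi)\,\eta=-\kappa\int\varphi'\,(\eta'+u'\eta)=\omega(\varphi,\eta\cdot u). \tag{6}
$$
This is the moment map equation.

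Now put $b=\mu(u)$. Step 1 gives $d\mu_u(\xi\cdot u)=\xi\cdot b$. Taking $\varphi=\xi\cdot u$ in (6) and using (1), we obtain
$$
\omega(\xi\cdot u,\eta\cdot u)=\int(\xi\cdot b)\,\eta=\varpi_b(\xi\cdot b,\eta\cdot b).
$$
Every tangent vector to the orbit has the form $\xi\cdot b$, and $dq_\alpha$ sends it to $\xi\cdot u$. Hence $q_\alpha^*\omega=\varpi$. This completes the proof of Theorem 1. $\blacksquare$

## Appendix: elliptic orbits

Nothing above depends on this appendix. Take $c>0$. The introduction of [ACY] conjectures that global $S^1$-equivariant Darboux charts also exist for $0<b_0<c/24$ and for the Teichmüller orbit $b_0=c/24$. We prove the first assertion, which to my knowledge is new. We make no claim for $b_0\ge c/24$.

**Theorem 2.** *For $0<b_0<c/24$, the orbit $\mathcal O_{b_0}$ is $S^1$-equivariantly symplectomorphic to $\mathcal O_0$. In particular, it has global coordinates in which the symplectic form and the Hamiltonian of rotations are given by (3).*

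We use Moser's method [M] and two standard facts: the KKS form is $G$-invariant, and a constant $0<b_0<c/24$ has stabilizer $T$ [W].

**Proof.** For $s>-1$, let $\Omega_s$ be the pullback to $G$ of the KKS form on the orbit of $-cs/24$. Tangent vectors at $f\in G$ can be written as $\zeta\circ f$ with $\zeta$ periodic. Invariance and (1) give
$$
\Omega_s(\zeta\circ f,\chi\circ f)=\kappa\int(\zeta'''-s\zeta')\chi .
$$
Define a one-form on $G$ by $\gamma_f(Y)=-\frac\kappa2\int(f'-1)Y$. Then $d\gamma(X,Y)=-\kappa\int X'Y$, so $\Omega_s=\Omega_0+s\,d\gamma$. These forms are closed, since $\Omega_0$ is a pullback of $\omega$ by Theorem 1.

*The Moser field.* The periodic $C^1$ function
$$
K_s(y)=\frac1{2\pi}\sum_{n\ge1}\frac{\sin ny}{n(n^2+s)}
$$
satisfies $K_s'''-sK_s'=\frac1{4\pi}-\frac12\delta_0$ as a distribution on the circle. Put
$$
X_s(f)(x)=\int K_s\big(f(x)-f(t)\big)\,dt. \tag{7}
$$
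Then $X_s(f)=\zeta\circ f$, where $\zeta$ is the convolution of $K_s$ with $(f^{-1})'$ and so is smooth. For every periodic $\chi$,
$$
\Omega_s(X_s(f),\chi\circ f)=\frac\kappa2\int\chi-\frac\kappa2\int\chi\circ f=-\gamma_f(\chi\circ f).
$$
Thus $\iota_{X_s}\Omega_s=-\gamma$.

*Local flow.* On $(0,2\pi)$ we have $K_s''-sK_s=(y-\pi)/4\pi$, and the initial data $K_s(0),K_s'(0)$ are smooth in $s$. So $K_s|_{[0,2\pi]}$ extends to a function $k_s(y)$ that is smooth on $(-1,\infty)\times\mathbb R$. Integrating over $t\in[x-2\pi,x]$ in (7) gives
$$
X_s(f)(x)=\int_0^{2\pi}k_s\big(f(x)-f(x-r)\big)\,dr. \tag{8}
$$
For each $j\ge1$, this defines a smooth time-dependent vector field on the Banach manifold $G^j=\{f\in\mathrm{id}+C^j(S^1):f'>0\}$. Hence $\partial_sf=X_s(f)$ has a unique smooth local flow on $G^j$.

*Global flow.* Restrict $s$ to a compact subinterval of $(-1,\infty)$. Along a solution, (7) gives
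$$
|\partial_sf|\le2\pi\sup|K_s|,\qquad|\partial_s\log f'|\le2\pi\sup|K_s'| .
$$
So $f-\mathrm{id}$ stays bounded and $f'$ stays between positive constants.

For $j\ge2$, differentiate (8) $j$ times in $x$. The derivative $f^{(j)}$ enters linearly, so
$$
\|X_s(f)\|_{C^j}\le C\big(1+\|f-\mathrm{id}\|_{C^j}\big),
$$
where $C$ depends only on $j$, the interval, and a bound for $\|f-\mathrm{id}\|_{C^{j-1}}$. Grönwall's inequality and induction on $j$ bound $f-\mathrm{id}$ and $\partial_sf$ in $C^j$. A solution therefore has a limit in $G^j$ at any finite endpoint $s>-1$, and continues past it.

The flow thus exists between any two times in $(-1,\infty)$, on every $G^j$. Starting at $s=0$, it gives a smooth family of diffeomorphisms $\Phi_s$ of $G=\bigcap_jG^j$.

*Conclusion.* By Cartan's formula,
$$
\frac d{ds}\Phi_s^*\Omega_s=\Phi_s^*\big(d\,\iota_{X_s}\Omega_s+d\gamma\big)=0,
$$
so $\Phi_s^*\Omega_s=\Omega_0$. The field (7) is invariant under $f\mapsto f+a$ and under $f\mapsto f(\,\cdot+\theta)$. For $s=-24b_0/c$, the map $\Phi_s$ therefore descends to an $S^1$-equivariant symplectomorphism $\mathcal O_0\to\mathcal O_{b_0}$.

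This map identifies the two Hamiltonians of rotations up to a constant. Since $X_s(\mathrm{id})=0$, it sends $0$ to $b_0$, so the constant is $2\pi b_0$. Composing its inverse with $q_0$ gives the required chart. $\blacksquare$
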